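\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A short proof of the asymptotics for complex mKdV]{A short proof of the long time asymptotics\\ for the complex mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stewart's theorem that small, localized solutions of $\partial_t u+\partial_x^3u=-|u|^2\partial_xu$ undergo modified scattering in the oscillatory region and approach a self-similar solution near the origin. Although the nonlinearity is not a derivative, the quantity $v=xu-3t\partial_x^2u-t|u|^2u$ obeys the exact identity $\frac{d}{dt}\|v\|_{L^2}^2=2\Re\int u\,\partial_xu\,\bar v^2\,dx$. This identity replaces both the space-time resonance analysis and the modulation argument of the original proof. The rest of the argument uses only one-dimensional oscillatory integrals and Hardy's inequality. The self-similar profile is constructed along the way, so nothing about the Painlev\'e II equation is assumed.
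\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of small solutions $u(x,t)\in\mathbb C$, $x\in\R$, of
\begin{equation}\label{eq:mkdv}
\partial_tu+\partial_x^3u=-|u|^2\partial_xu .
\end{equation}
This is the complex modified Korteweg--de Vries (mKdV) equation. It is equivalent to the Hirota equation, and it arises in the study of vortex filaments and optical pulses; see the references in \cite{St}.

\subsection{Known results}
For real solutions, Deift and Zhou \cite{DZ} found the asymptotics of the defocusing equation by inverse scattering. Hayashi and Naumkin \cite{HN99,HN01} treated small data without using integrability. Their results were refined by Harrop-Griffiths \cite{HG}, using the wave packet method of Ifrim and Tataru \cite{IT}, and by Germain, Pusateri and Rousset \cite{GPR}, using stationary phase in Fourier space. These small data arguments rely on the nonlinearity being a derivative, as it also is in the complex model of \cite{HN16}. For Riemann--Hilbert methods applied to the Hirota equation, see \cite{HXF,XJF}.

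For \eqref{eq:mkdv}, asymptotics in all regions were obtained by Stewart \cite{St}. He subtracts from $u$ a self-similar solution with a time-dependent parameter, which he controls through the work of Correia, C\^ote and Vega \cite{CCV}. He then estimates the difference in a weighted space by the method of space-time resonances. We know of no other proof of his theorem.

\subsection{Main result}
As in \cite{St}, the data are posed at time one:
\begin{equation}\label{eq:data}
u(1)=e^{-\partial_x^3}u_* .
\end{equation}
We write $f(t)=e^{t\partial_x^3}u(t)$ for the profile, so that $f(1)=u_*$, and we set
\begin{equation*}
B(\xi,t)=\frac{\sgn\xi}{6}\int_1^t|\hat f(\xi,s)|^2\,\frac{ds}{s}.
\end{equation*}

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{St}}]\label{thm:main}
There are constants $\epsilon_0,C>0$ with the following property. Let $u_*\in H^2$ and
\begin{equation}\label{eq:small}
\|\hat u_*\|_{L^\infty}+\|xu_*\|_{L^2}\le\epsilon\le\epsilon_0 .
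\end{equation}
Then \eqref{eq:mkdv}, \eqref{eq:data} has a unique solution $u\in C([1,\infty);H^2)$. With $y=xt^{-1/3}$ and $\beta=\frac16-C\epsilon^2$, the following hold for all $t\ge1$.
\begin{enumerate}
\item[(i)] For $x\ge t^{1/3}$,
\begin{equation*}
|u(x,t)|\lesssim\epsilon t^{-1/3}y^{-3/4}.
\end{equation*}
\item[(ii)] There is a function $f_\infty$ with $|f_\infty|\lesssim\epsilon$ such that, for $x<0$ and $\xi_0=\sqrt{-x/(3t)}$,
\begin{equation*}
u(x,t)=\frac1{\sqrt{6t\xi_0}}\sum_{\nu=\pm1}e^{-2i\nu t\xi_0^3+i\nu\frac\pi4-iB(\nu\xi_0,t)}f_\infty(\nu\xi_0)+O\bigl(\epsilon t^{-1/3}|y|^{-1/4}\jb y^{-1/8}\bigr).
\end{equation*}
\item[(iii)] The limit $\alpha=\lim_{t\to\infty}\hat u(0,t)$ exists and $|\alpha|\lesssim\epsilon$. There is a bounded solution $\sigma$ of
\begin{equation}\label{eq:PII}
\sigma''-\tfrac13y\sigma=-\tfrac13|\sigma|^2\sigma,\qquad\hat\sigma(0)=\alpha,
\end{equation}
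with $\hat\sigma$ continuous, such that $S(x,t)=t^{-1/3}\sigma(xt^{-1/3})$ solves \eqref{eq:mkdv} and
\begin{equation*}
|u(x,t)-S(x,t)|\lesssim\epsilon t^{-1/3-\beta}.
\end{equation*}
This bound holds for all $x\in\R$, and in particular for $|x|\le t^{1/3+4\beta}$.
\end{enumerate}
The implicit constants are absolute. In particular, they do not depend on $\|u_*\|_{H^2}$.
\end{theorem}

\begin{rmk}
The error in (ii) is stated in \cite{St} as $O(\epsilon t^{-1/3}|y|^{-9/28})$. Our bound implies this for every $x<0$, and it improves the exponent to $3/8$ for $|y|\ge1$. The factor $1/6$ in $B$ is missing from the display in \cite[Theorem 1.1]{St}. This is a misprint, since the factor is present in \cite[Theorem 5.1]{St}, from which that display is deduced. The prefactor $(12t\xi_0)^{-1/2}$ used there only changes the normalization of $f_\infty$.
\end{rmk}

\begin{rmk}
The profile $\sigma$ is determined by $\alpha$. Indeed, by Lemma \ref{lem:stab} it is the only solution of \eqref{eq:PII} in a small ball of the space $X$ defined in \eqref{eq:norms}.
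\end{rmk}

\subsection{The two difficulties}
Linear decay for $u$ follows from bounds on $\|\hat f\|_{L^\infty}$ and $\|xf\|_{L^2}=\|Lu\|_{L^2}$, where $L=x-3t\partial_x^2$. For real solutions, $Lu$ is controlled through $\partial_x^{-1}\Lambda u$, where $\Lambda=1+x\partial_x+3t\partial_t$ generates the scaling symmetry. Moreover, $\hat u(0,t)$ is conserved. As explained in \cite{St}, both facts fail for complex solutions: $\partial_x^{-1}\Lambda u$ need not lie in $L^2$, and the mean of $u$ moves.

We deal with both problems by means of
\begin{equation}\label{eq:v}
v=Lu-t|u|^2u .
\end{equation}
For real $u$ this equals $\partial_x^{-1}\Lambda u$, the quantity of Hayashi and Naumkin. For complex $u$ it does not, but it still satisfies a good equation, because \emph{$iv$ solves the linearization of \eqref{eq:mkdv} around $u$}. The relevant symmetry is a Galilean boost rather than scaling. To first order in $\theta$, multiplying the data by $e^{i\theta x}$ adds a multiple of the cubic Schr\"odinger flow to \eqref{eq:mkdv}, and the two flows commute. Time-dependent symmetries of this kind are classical in soliton theory \cite{F,OS}, and we claim no novelty for the symmetry itself. We verify the equation for $v$ by the Leibniz rule.

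\subsection{Plan of the proof}
We work with the rescaled solution $U(y,t)=t^{1/3}u(t^{1/3}y,t)$.

\subsubsection*{Step 1: The weighted bound}
An energy identity gives $\|v\|_{L^2}\lesssim\epsilon t^{C\epsilon^2}$. This controls $Lu$. It also says that $U(t)$ solves the ODE in \eqref{eq:PII} up to an error of size $\epsilon t^{-\beta}$ in $L^2$.

\subsubsection*{Step 2: Low frequencies}
The difference $\Lambda u-v_x$ equals $-2it\Im(\bar uu_x)u$. It is itself controlled by $v$, because $3t\partial_x\Im(\bar uu_x)=-\Im(\bar uv)$. As a result, $\partial_tU$ is integrable in time once it is tested against a fixed Schwartz function.

\subsubsection*{Step 3: High frequencies}
We average $\hat f$ over an interval of length about $(t|\xi|)^{-1/2}$ around $\xi$. The average solves an ODE that only rotates its phase, up to an integrable error.

\subsubsection*{Step 4: The self-similar limit}
A stability estimate for \eqref{eq:PII} at fixed time, together with Steps 1 and 2, shows that $U(t)$ converges uniformly at the rate $t^{-\beta}$.

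\medskip
This outline is closest to that of Harrop-Griffiths \cite{HG} for the real equation. The use of self-similar variables at low frequencies and the exponent $3/8$ both appear there. Step 3 is the method of testing by wave packets \cite{IT,HG}, with the packet defined on the Fourier side. The real Painlev\'e profile is obtained as a limit of $U(t)$ in \cite{HG,GPR}, at the rate $t^{-\beta/2}$. Measuring the distance to a self-similar solution with the operator $L$ goes back to \cite{HN01} and is central in \cite{St}. What we add is the use of \eqref{eq:v} for a nonlinearity that is not a derivative, the treatment of $\Im(\bar uu_x)$ in Step 2, and the short route to the full rate in Step 4.

\subsection{Other cubic nonlinearities}
The equation for $v$ does not in fact require integrability. Suppose that $(\partial_t+\partial_x^3)u=a|u|^2u_x+bu^2\bar u_x$ with $a,b\in\R$. Then the computation in Lemma \ref{lem:v} shows that $v=Lu+(a+b)t|u|^2u$ satisfies
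\begin{equation*}
(\partial_t+\partial_x^3)v=a|u|^2v_x+bu^2\bar v_x+(a-2b)(\bar uv-u\bar v)u_x .
\end{equation*}
We will not use this, and we treat only \eqref{eq:mkdv} below.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and recalls the local theory. Local existence in $H^2$ is the only result we use that is not textbook analysis. Sections \ref{sec:linear} and \ref{sec:stab} contain the estimates at fixed time. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to four a priori bounds, which are proved in Sections \ref{sec:energy} and \ref{sec:fourier}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary inequalities}
We write
\begin{equation*}
\jb y=(1+y^2)^{1/2},\qquad\jb{g,h}=\int g\bar h,\qquad\hat g(\xi)=\frac1{\sqrt{2\pi}}\int e^{-ix\xi}g(x)\,dx,\qquad\cD=\partial_t+\partial_x^3 .
\end{equation*}
Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ are absolute.

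To a tempered distribution $U(y)$ we associate $F(\eta)=e^{-i\eta^3}\hat U(\eta)$. If $\cL=y-3\partial_y^2$, then $\widehat{\cL U}=ie^{i\eta^3}F'$, so that $\|\cL U\|_{L^2}=\|F'\|_{L^2}$. Let $X$ be the space of those $U$ for which $F\in L^\infty$ and $F'\in L^2$. We use two norms on $X$:
\begin{equation}\label{eq:norms}
\|U\|_X=\|F\|_{L^\infty}+\|F'\|_{L^2},\qquad\|U\|_Y=|F(0)|+\|F'\|_{L^2}\le\|U\|_X .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
|F(\eta)-F(\tilde\eta)|\le|\eta-\tilde\eta|^{1/2}\|F'\|_{L^2},\qquad|F(\eta)|\lesssim\jb\eta^{1/2}\|U\|_Y .
\end{equation}
In particular, closed balls of $X$ are complete for the $Y$ norm.

We need two standard facts about oscillatory integrals \cite[Chapter VIII, \S1]{Stein}. The first is van der Corput's lemma: if $\Phi$ is real, $\Phi'$ is monotone and $|\Phi'|\ge\lambda$ on an interval $I$, then
\begin{equation}\label{eq:vdc}
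\Bigl|\int_Ie^{i\Phi}g\Bigr|\lesssim\lambda^{-1}\bigl(\|g\|_{L^\infty(I)}+\|g'\|_{L^1(I)}\bigr).
\end{equation}
The second is the following instance of the stationary phase formula:
\begin{equation}\label{eq:sp}
\int_0^\infty e^{i\lambda(s^3-3s)}\,ds=\sqrt{\frac\pi{3\lambda}}\,e^{i(\frac\pi4-2\lambda)}+O(\lambda^{-1}),\qquad\lambda\ge1 .
\end{equation}

\subsection{Local solutions}
For each $R>0$ there is $\tau>0$ such that every complex datum of $H^2$ norm at most $R$ gives rise to a solution of \eqref{eq:mkdv} in $C([0,\tau];H^2)$. This is contained in the local theory of Laurey \cite{La}; see also \cite{KPV,Sta}.

Let $u\in C_tH^2$ be a solution. Then $u\in C^1_tH^{-1}$. Since multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$, the Leibniz rule is valid in all the computations below. For example,
\begin{equation}\label{eq:leibniz}
(|u|^2u_x)_{xx}=|u|^2u_{xxx}+3\bar uu_xu_{xx}+2u\bar u_xu_{xx}+uu_x\bar u_{xx}+2|u_x|^2u_x .
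\end{equation}
If $w,g\in C_tL^2$ and $\cD w+|u|^2w_x=g$ in the sense of distributions, then
\begin{equation}\label{eq:friedrichs}
\frac d{dt}\|w\|_{L^2}^2=\int(|u|^2)_x|w|^2\,dx+2\Re\jb{g,w}.
\end{equation}
To see this, mollify in $x$ and integrate by parts. By Friedrichs' lemma, the commutator of the mollifier with $|u|^2\partial_x$ is uniformly bounded on $L^2$ and tends to zero strongly. Applied to the difference of two solutions, \eqref{eq:friedrichs} gives uniqueness in $C_tH^2$.

\begin{lemma}\label{lem:local}
Let $u_*\in H^2$ and $xu_*\in L^2$, and let $u\in C([1,T^*);H^2)$ be the maximal solution of \eqref{eq:mkdv}, \eqref{eq:data}. Then $xu\in C([1,T^*);L^2)$. If $\|uu_x\|_{L^\infty}$ is bounded on $[1,T^*)$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
We have $xu(1)=e^{-\partial_x^3}(xu_*)+3u_{xx}(1)\in L^2$. For $m=R\tanh(x/R)$ with $R\ge1$,
\begin{equation*}
\cD(mu)=[\partial_x^3,m]u-\bar uu_x\,mu,\qquad\|[\partial_x^3,m]u\|_{L^2}\lesssim\|u\|_{H^2}.
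\end{equation*}
Duhamel's formula and Gr\"onwall's inequality bound $\|mu\|_{L^2}$ on compact time intervals, uniformly in $R$. Hence $xu$ and $\cD(xu)=3u_{xx}-\bar uu_x\,xu$ are locally bounded in time with values in $L^2$. Duhamel's formula now gives $xu\in C_tL^2$.

Next, \eqref{eq:friedrichs} with $w=u$ shows that $\|u\|_{L^2}$ is conserved. Apply it also with $w=u_{xx}$, using \eqref{eq:leibniz}. The last term of \eqref{eq:leibniz} contributes nothing, since $4\Re(|u_x|^2u_x\bar u_{xx})=(|u_x|^4)_x$. Thus
\begin{equation*}
\frac d{dt}\|u_{xx}\|_{L^2}^2\lesssim\|uu_x\|_{L^\infty}\|u_{xx}\|_{L^2}^2 .
\end{equation*}
If $\|uu_x\|_{L^\infty}$ is bounded, the $H^2$ norm therefore cannot blow up in finite time.
\end{proof}

\section{Linear and cubic estimates}\label{sec:linear}

In this section and the next there is no time variable. For $y<0$ we write
\begin{equation*}
y=-3\kappa^2\quad(\kappa>0),\qquad\phi(y)=\frac\pi4-2\kappa^3,\qquad\text{so that}\quad\phi'(y)=\kappa .
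\end{equation*}

\subsection{The linear estimate}
Estimates like the next one are well known; see \cite{HN01,GPR,St}. It will matter that the errors involve only the weaker norm $Y$. The proof integrates by parts against a primitive of the oscillating factor, as is done for a quadratic phase in \cite[Section 3]{CCV}.

\begin{lemma}\label{lem:linear}
Every $U\in X$ is of class $C^1$, and for $j=0,1$,
\begin{align}
|\partial_y^jU(y)|&\lesssim\jb y^{\frac j2-\frac34}\|U\|_Y,&&y\ge-3,\label{eq:lin+}\\
\partial_y^jU(y)&=\frac1{\sqrt{6\kappa}}\sum_\pm(\pm i\kappa)^je^{\pm i\phi}F(\pm\kappa)+O\bigl(\kappa^{j-\frac34}\|U\|_Y\bigr),&&y\le-3.\label{eq:lin-}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $F$ has compact support. Indeed, if $\theta\in C_c^\infty$ equals $1$ near $0$, then replacing $F$ by $\theta(\cdot/R)F$ gives functions that converge to $U$ in $Y$ as $R\to\infty$. By the estimates for their differences, they also converge in $C^1_{\rm loc}$. Normalize $\|U\|_Y=1$ and write
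\begin{equation*}
\partial_y^jU(y)=\frac1{\sqrt{2\pi}}\int(i\eta)^je^{i\Phi(\eta)}F(\eta)\,d\eta,\qquad\Phi(\eta)=y\eta+\eta^3 .
\end{equation*}

\emph{Case $y\ge-3$.} Let $\rho=(\jb y+\eta^2)^{1/2}$, so that $|F|\lesssim\rho^{1/2}$ by \eqref{eq:holder}. If $y\ge1$, then $\Phi'\sim\rho^2$, and integration by parts bounds the integral by
\begin{equation*}
\int\Bigl|\partial_\eta\frac{\eta^jF}{\Phi'}\Bigr|\,d\eta\lesssim\|\rho^{j-2}\|_{L^2_\eta}+\|\rho^{j-5/2}\|_{L^1_\eta}\lesssim\jb y^{\frac j2-\frac34}.
\end{equation*}
If $-3\le y<1$, the same argument applies on $|\eta|\ge2$. The boundary terms and the integral over $|\eta|\le2$ are $O(1)$.

\emph{Case $y\le-3$.} Now $\kappa\ge1$ and $\Phi'=3(\eta^2-\kappa^2)$. Since $\Phi$ is odd, complex conjugation reduces the integral over $\eta<0$ to one over $\eta>0$, so we treat only the latter. Define
\begin{equation*}
K(\eta)=\int_0^\eta e^{i\Phi}\quad(0\le\eta<\kappa),\qquad K(\eta)=-\int_\eta^\infty e^{i\Phi}\quad(\eta>\kappa).
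\end{equation*}
Integrating by parts on each side of $\kappa$ gives
\begin{equation*}
\int_0^\infty e^{i\Phi}F\,d\eta=F(\kappa)\int_0^\infty e^{i\Phi}\,d\eta-\int_0^\infty KF'\,d\eta .
\end{equation*}
By \eqref{eq:vdc}, $|K(\eta)|\lesssim(\kappa|\eta-\kappa|)^{-1}$. Since $|K'|=1$ on each side of $\kappa$, it follows that $|K|\lesssim\kappa^{-1/2}$ for $|\eta-\kappa|\le\kappa^{-1/2}$. Hence $\|K\|_{L^2}\lesssim\kappa^{-3/4}$. Using \eqref{eq:sp} with $\eta=\kappa s$ and $\lambda=\kappa^3$, together with $|F(\kappa)|\lesssim\kappa^{1/2}$, we obtain
\begin{equation*}
\frac1{\sqrt{2\pi}}\int_0^\infty e^{i\Phi}F\,d\eta=\frac{e^{i\phi}F(\kappa)}{\sqrt{6\kappa}}+O(\kappa^{-3/4}).
\end{equation*}
This proves the case $j=0$. The case $j=1$ follows from it, because
\begin{equation*}
\Bigl|\int_0^\infty(\eta-\kappa)e^{i\Phi}F\,d\eta\Bigr|=\Bigl|\int_0^\infty\frac{F\,\partial_\eta e^{i\Phi}}{3(\eta+\kappa)}\,d\eta\Bigr|\le\frac{|F(0)|}\kappa+\int_0^\infty\Bigl(\frac{|F'|}{\eta+\kappa}+\frac{|F|}{(\eta+\kappa)^2}\Bigr)d\eta\lesssim\kappa^{-1/2}.\qedhere
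\end{equation*}
\end{proof}

\begin{corollary}\label{cor:linear}
For $U\in X$ and $j=0,1$,
\begin{gather}
|\partial_y^jU(y)|\lesssim\jb y^{\frac j2-\frac14}\|U\|_X,\label{eq:decay}\\
\|UU_y\|_{L^\infty}\le C_0\|U\|_X^2,\qquad\|U\|_{L^6}\lesssim\|U\|_X,\qquad\|U\|_{L^2(y,\infty)}\lesssim\jb y^{1/4}\|U\|_X,\label{eq:products}\\
\|U\|_{L^\infty}+\|\jb y^{-1/2}U\|_{L^2}\lesssim\|U\|_Y,\label{eq:hardy}
\end{gather}
where $C_0$ is an absolute constant.
\end{corollary}

\begin{proof}
The bound \eqref{eq:decay} is immediate from Lemma \ref{lem:linear}, and \eqref{eq:products} follows from \eqref{eq:decay} and \eqref{eq:lin+}. For \eqref{eq:hardy}, take $j=0$ in the lemma. The right side of \eqref{eq:lin+} and the error in \eqref{eq:lin-} are $O(\jb y^{-3/8}\|U\|_Y)$, which is acceptable in both norms. The main term of \eqref{eq:lin-} is $O(\|U\|_Y)$ by \eqref{eq:holder}. Since $|dy|=6\kappa\,d\kappa$, its contribution to $\|\jb y^{-1/2}U\|_{L^2}^2$ is at most a constant times
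\begin{equation*}
\int_{|\eta|\ge1}\frac{|F(\eta)|^2}{\eta^2}\,d\eta\lesssim|F(0)|^2+\|F'\|_{L^2}^2 .
\end{equation*}
Here we used Hardy's inequality $\|\eta^{-1}(F-F(0))\|_{L^2}\le2\|F'\|_{L^2}$.
\end{proof}

\subsection{The cubic term}
Fix a real function $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$. For $k\ge2$, define the wave packet $\Psi_k$ by $\hat\Psi_k(\eta)=e^{i\eta^3}k^{1/2}\chi(k^{1/2}(\eta-k))$. Testing against it averages $F$ near $k$:
\begin{equation}\label{eq:average}
\jb{U,\Psi_k}=\int F(k+k^{-1/2}\zeta)\chi(\zeta)\,d\zeta=F(k)+O\bigl(k^{-1/4}\|\cL U\|_{L^2}\bigr),
\end{equation}
by \eqref{eq:holder}. Taking $k=2$ and using \eqref{eq:holder} again, we get
\begin{equation}\label{eq:low}
\sup_{|\eta|\le2}|F(\eta)|\lesssim|\jb{U,\Psi_2}|+\|\cL U\|_{L^2}.
\end{equation}
In physical space, the substitution $\eta=k+k^{-1/2}\zeta$ gives
\begin{equation*}
\Psi_k(y)=e^{i(ky+k^3)}\psi_k(z),\qquad z=\frac{y+3k^2}{\sqrt k},\qquad\hat\psi_k(\zeta)=e^{3i\zeta^2+ik^{-3/2}\zeta^3}\chi(\zeta).
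\end{equation*}
The functions $\psi_k$, $k\ge2$, form a bounded set in the Schwartz space.

\begin{lemma}\label{lem:cubic}
For $U\in X$ and $k\ge2$,
\begin{equation*}
\jb{|U|^2U_y,\Psi_k}=\frac i6|F(k)|^2\jb{U,\Psi_k}+O\bigl(k^{-1/4}\|U\|_X^3\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Normalize $\|U\|_X=1$, and put
\begin{equation*}
p=F(k),\qquad q=F(-k),\qquad G=|U|^2U_y-\tfrac i6|p|^2U .
\end{equation*}
We must show that $\jb{G,\Psi_k}=O(k^{-1/4})$. Let $I=[-4k^2,-2k^2]$, which is the set where $|z|\le k^{3/2}$. We have $|G|\lesssim1$ by \eqref{eq:decay}, and $dy=k^{1/2}dz$. By the decay of $\psi_k$, the complement of $I$ therefore contributes $O(k^{-1})$.

On $I$ we have $\frac23k^2\le\kappa^2\le\frac43k^2$ and $|\kappa-k|\le k^{-1/2}|z|$. Hence $|F(\pm\kappa)-F(\pm k)|\le k^{-1/4}|z|^{1/2}$ by \eqref{eq:holder}. We may thus replace $\kappa$ by $k$ in the amplitudes of \eqref{eq:lin-}:
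\begin{equation*}
\partial_y^jU=\frac{(ik)^j}{\sqrt{6k}}\bigl(pe^{i\phi}+(-1)^jqe^{-i\phi}\bigr)+O\bigl(k^{j-3/4}\jb z\bigr),\qquad j=0,1 .
\end{equation*}
Both $\partial_y^jU$ and the main term are $O(k^{j-1/2})$ on $I$. Replacing the three factors of $|U|^2U_y$ one at a time, we find
\begin{equation*}
|U|^2U_y=\frac i{6\sqrt{6k}}\bigl(\bar pe^{-i\phi}+\bar qe^{i\phi}\bigr)\bigl(p^2e^{2i\phi}-q^2e^{-2i\phi}\bigr)+O\bigl(k^{-3/4}\jb z\bigr).
\end{equation*}
The terms with phase $e^{i\phi}$ therefore cancel in $G$, leaving
\begin{equation*}
G=\frac i{6\sqrt{6k}}\Bigl(p^2\bar qe^{3i\phi}-(|p|^2+|q|^2)qe^{-i\phi}-\bar pq^2e^{-3i\phi}\Bigr)+O\bigl(k^{-3/4}\jb z\bigr).
\end{equation*}
The error contributes $O(k^{-3/4}k^{1/2})=O(k^{-1/4})$ to $\jb{G,\Psi_k}$. For $n\in\{3,-1,-3\}$, the phase $n\phi-ky$ has the monotone derivative $n\kappa-k$, and $|n\kappa-k|\ge k$ on $I$. So \eqref{eq:vdc} gives
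\begin{equation*}
\Bigl|\int_Ie^{in\phi}\overline{\Psi_k}\,dy\Bigr|\lesssim k^{-1}\bigl(\|\psi_k\|_{L^\infty}+\|\psi_k'\|_{L^1}\bigr)\lesssim k^{-1}.\qedhere
\end{equation*}
\end{proof}

\section{Stability for the self-similar equation}\label{sec:stab}

The ODE in \eqref{eq:PII} reads $\cP(\sigma)=0$, where
\begin{equation*}
\cP(U)=\cL U-|U|^2U .
\end{equation*}
By \eqref{eq:products}, $\cP$ maps $X$ into $L^2$. The next lemma shows that a small $U$ is determined, in a Lipschitz way, by $\cP(U)$ and one complex number.

\begin{lemma}\label{lem:stab}
There is $c>0$ such that if $\|U_1\|_X,\|U_2\|_X\le c$, then $W=U_1-U_2$ satisfies
\begin{equation*}
\|W\|_{L^\infty}\lesssim\|W\|_Y\lesssim\min\bigl\{|\hat W(0)|,\,|\jb{W,\Psi_2}|\bigr\}+\|\cP(U_1)-\cP(U_2)\|_{L^2}.
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality is part of \eqref{eq:hardy}. By \eqref{eq:decay},
\begin{equation*}
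\bigl||U_1|^2U_1-|U_2|^2U_2\bigr|\lesssim c^2\jb y^{-1/2}|W| .
\end{equation*}
Hence \eqref{eq:hardy} gives
\begin{equation*}
\|\cL W\|_{L^2}\lesssim\|\cP(U_1)-\cP(U_2)\|_{L^2}+c^2\|W\|_Y .
\end{equation*}
On the other hand, \eqref{eq:norms} and \eqref{eq:low} give $\|W\|_Y\lesssim\min\{|\hat W(0)|,|\jb{W,\Psi_2}|\}+\|\cL W\|_{L^2}$. For small $c$, the term $c^2\|W\|_Y$ can be absorbed.
\end{proof}

\section{Reduction to a priori bounds}\label{sec:reduction}

\subsection{Self-similar variables and the proof of the main theorem}
Let $u$ be the maximal solution from Lemma \ref{lem:local}, let $v$ be given by \eqref{eq:v}, and set
\begin{equation*}
U(y,t)=t^{1/3}u(t^{1/3}y,t),\qquad V(y,t)=v(t^{1/3}y,t).
\end{equation*}
A change of variables shows that
\begin{equation}\label{eq:scaling}
F(\eta,t)=\hat f(t^{-1/3}\eta,t),\qquad V=\cP(U),\qquad\|V\|_{L^2}=t^{-1/6}\|v\|_{L^2}.
\end{equation}
Likewise $\|U(t)\|_X=\|\hat u(t)\|_{L^\infty}+t^{-1/6}\|Lu(t)\|_{L^2}$. This quantity is finite and continuous in $t$ by Lemma \ref{lem:local}. Hypothesis \eqref{eq:small} says that $\|U(1)\|_X\le\epsilon$.

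\begin{theorem}\label{thm:apriori}
Under the hypotheses of Theorem \ref{thm:main}, the solution is global. For $1\le t\le s$,
\begin{align}
\|U(t)\|_X&\lesssim\epsilon,\label{eq:A}\\
\|V(t)\|_{L^2}&\lesssim\epsilon t^{-\beta},\label{eq:B}\\
|\jb{U(s)-U(t),\Psi_2}|&\lesssim\epsilon t^{-\beta},\label{eq:C}\\
\bigl|e^{iB(\xi,s)}\hat f(\xi,s)-e^{iB(\xi,t)}\hat f(\xi,t)\bigr|&\lesssim\epsilon(t^{1/3}|\xi|)^{-1/4}\qquad\text{if }t^{1/3}|\xi|\ge2,\label{eq:D}
\end{align}
where $\beta=\frac16-C\epsilon^2\ge\frac1{12}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:apriori}]
Part (i) follows from \eqref{eq:lin+} and \eqref{eq:A}.

For (ii), \eqref{eq:D} shows that $f_\infty(\xi)=\lim_{s\to\infty}e^{iB(\xi,s)}\hat f(\xi,s)$ exists for $\xi\ne0$, and \eqref{eq:A} gives $|f_\infty|\lesssim\epsilon$. At $y=xt^{-1/3}$ we have $\kappa=t^{1/3}\xi_0$. If $\kappa\ge2$, then \eqref{eq:D} yields
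\begin{equation*}
F(\pm\kappa,t)=e^{-iB(\pm\xi_0,t)}f_\infty(\pm\xi_0)+O(\epsilon\kappa^{-1/4}).
\end{equation*}
Inserting this into \eqref{eq:lin-} gives (ii), with an error $\epsilon t^{-1/3}\kappa^{-3/4}\sim\epsilon t^{-1/3}|y|^{-3/8}$. If $\kappa<2$, then $u$ and the main term in (ii) are both $O(\epsilon t^{-1/3}|y|^{-1/4})$, which suffices.

For (iii), decrease $\epsilon_0$ so that Lemma \ref{lem:stab} applies to $U(s)$ and $U(t)$. With \eqref{eq:B} and \eqref{eq:C}, it gives
\begin{equation*}
\|U(s)-U(t)\|_Y\lesssim\epsilon t^{-\beta},\qquad1\le t\le s .
\end{equation*}
So $U(t)$ converges in $Y$ to some $\sigma\in X$ with $\|\sigma\|_X\lesssim\epsilon$. By \eqref{eq:hardy}, $\sigma$ is bounded and $\|U(t)-\sigma\|_{L^\infty}\lesssim\epsilon t^{-\beta}$. This is the required bound on $u-S$. Convergence in $Y$ also gives $\hat u(0,t)=\hat U(0,t)\to\hat\sigma(0)=:\alpha$, and $|\alpha|\lesssim\epsilon$. Since $\cP(U(t))\to0$ in $L^2$, we have $\cP(\sigma)=0$ in the sense of distributions. Thus $\sigma$ is smooth and solves \eqref{eq:PII}.

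Finally, $\Im(\bar\sigma\sigma')$ is constant by \eqref{eq:PII}, and it tends to $0$ as $y\to+\infty$ by \eqref{eq:lin+}. It therefore vanishes, so that $(|\sigma|^2\sigma)'=3|\sigma|^2\sigma'$. Differentiating \eqref{eq:PII} now gives $\sigma'''-\frac13(y\sigma)'=-|\sigma|^2\sigma'$, which says that $S$ solves \eqref{eq:mkdv}.
\end{proof}

\subsection{The bootstrap}
It remains to prove Theorem \ref{thm:apriori}. Let $M\ge2$ be an absolute constant, to be fixed below, and let $C_0$ be as in \eqref{eq:products}. Choose $\epsilon_0$ so small that, for $\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:constants}
M^3\epsilon^2\le1,\qquad\beta:=\tfrac16-C_0M^2\epsilon^2\ge\tfrac1{12}.
\end{equation}
Suppose that for some $T<T^*$,
\begin{equation}\label{eq:BH}
\|U(t)\|_X\le M\epsilon\qquad\text{for }1\le t\le T.\tag{BH}
\end{equation}
Then \eqref{eq:products} gives
\begin{equation}\label{eq:uux}
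\|uu_x\|_{L^\infty}=t^{-1}\|UU_y\|_{L^\infty}\le C_0M^2\epsilon^2t^{-1}\qquad\text{for }1\le t\le T .
\end{equation}
In the next two sections we deduce \eqref{eq:A}--\eqref{eq:D} for $1\le t\le s\le T$, \emph{with constants independent of $M$ and $T$}. We then fix $M$ to be at least twice the constant in \eqref{eq:A}. By continuity, \eqref{eq:BH} holds for every $T<T^*$. Lemma \ref{lem:local} and \eqref{eq:uux} give $T^*=\infty$, and Theorem \ref{thm:apriori} follows.

\section{The weighted energy estimate}\label{sec:energy}

\begin{lemma}\label{lem:v}
The function $v=xu-3tu_{xx}-t|u|^2u$ satisfies
\begin{equation}\label{eq:veq}
\cD v=-|u|^2v_x-\bar uu_xv+uu_x\bar v,
\end{equation}
and consequently
\begin{equation}\label{eq:venergy}
\frac d{dt}\|v\|_{L^2}^2=2\Re\int uu_x\bar v^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule,
\begin{equation*}
\cD(|u|^2u)=2|u|^2\cD u+u^2\overline{\cD u}+6\bigl(\bar uu_xu_{xx}+u\bar u_xu_{xx}+uu_x\bar u_{xx}+|u_x|^2u_x\bigr).
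\end{equation*}
By \eqref{eq:mkdv}, the first two terms add up to $-|u|^2(|u|^2u)_x$. Since $\cD$ commutes with $L$, this formula and \eqref{eq:leibniz} give
\begin{align*}
\cD v&=-x|u|^2u_x+3t(|u|^2u_x)_{xx}-|u|^2u-t\,\cD(|u|^2u)\\
&=-|u|^2\bigl(u+xu_x-3tu_{xxx}-t(|u|^2u)_x\bigr)+3tu_x\bigl(\bar uu_{xx}-u\bar u_{xx}\bigr).
\end{align*}
The first bracket is $v_x$, and $3t(\bar uu_{xx}-u\bar u_{xx})=u\bar v-\bar uv$. This proves \eqref{eq:veq}.

By Lemma \ref{lem:local}, $v\in C_tL^2$, so we may apply \eqref{eq:friedrichs} with $w=v$. The term $-\bar uu_xv$ contributes $-\int(|u|^2)_x|v|^2\,dx$, which cancels the first term there. What remains is \eqref{eq:venergy}.
\end{proof}

Now assume \eqref{eq:BH}. At $t=1$, \eqref{eq:small} and \eqref{eq:products} give $\|v(1)\|_{L^2}\le\|\cL U(1)\|_{L^2}+\|U(1)\|_{L^6}^3\lesssim\epsilon$. By \eqref{eq:venergy}, \eqref{eq:uux} and Gr\"onwall's inequality,
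\begin{equation*}
\|v(t)\|_{L^2}\lesssim\epsilon t^{C_0M^2\epsilon^2}=\epsilon t^{1/6-\beta}.
\end{equation*}
In view of \eqref{eq:scaling}, this is \eqref{eq:B}. Using \eqref{eq:products} and \eqref{eq:constants}, we also obtain
\begin{equation}\label{eq:LU}
\|\cL U\|_{L^2}\le\|V\|_{L^2}+\|U\|_{L^6}^3\lesssim\epsilon+M^3\epsilon^3\lesssim\epsilon .
\end{equation}

\section{Pointwise bounds for the profile}\label{sec:fourier}

We continue to assume \eqref{eq:BH}. We must prove \eqref{eq:C}, \eqref{eq:D} and the bound $\|\hat f\|_{L^\infty}\lesssim\epsilon$. Together with \eqref{eq:LU}, the last of these gives \eqref{eq:A}.

\subsection{Low frequencies}
Let $J=\Im(\bar UU_y)$. In self-similar variables, \eqref{eq:mkdv} becomes
\begin{equation*}
3t\,\partial_tU=(yU)_y-3U_{yyy}-3|U|^2U_y=V_y-2iJU .
\end{equation*}
Since $V=yU-3U_{yy}-|U|^2U$, we have $\Im(\bar UV)=-3J_y$. Also $J\to0$ as $y\to+\infty$, because $U(t)\in H^2$. Hence, by \eqref{eq:products},
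\begin{equation*}
|J(y)|\le\|U\|_{L^2(y,\infty)}\|V\|_{L^2}\lesssim M\epsilon\jb y^{1/4}\|V\|_{L^2}.
\end{equation*}
With \eqref{eq:decay} this gives $\|JU\|_{L^\infty}\lesssim M^2\epsilon^2\|V\|_{L^2}\le\|V\|_{L^2}$. Testing against the fixed Schwartz function $\Psi_2$ and using \eqref{eq:B}, we find
\begin{equation*}
\Bigl|\frac d{dt}\jb{U,\Psi_2}\Bigr|\lesssim t^{-1}\bigl(|\jb{V,\Psi_2'}|+|\jb{JU,\Psi_2}|\bigr)\lesssim t^{-1}\|V\|_{L^2}\lesssim\epsilon t^{-1-\beta}.
\end{equation*}
Since $\beta\ge\frac1{12}$, integration in time proves \eqref{eq:C}. As $|\jb{U(1),\Psi_2}|\lesssim\epsilon$, it follows that $|\jb{U(t),\Psi_2}|\lesssim\epsilon$ on $[1,T]$. Then \eqref{eq:low} and \eqref{eq:LU} yield
\begin{equation}\label{eq:lowbound}
|\hat f(\xi,t)|\lesssim\epsilon\qquad\text{if }t^{1/3}|\xi|\le2 .
\end{equation}

\subsection{High frequencies}
The conjugate $\bar u$ also solves \eqref{eq:mkdv} and satisfies the same hypotheses, and its profile has Fourier transform $\overline{\hat f(-\xi,t)}$. It is therefore enough to consider a fixed $\xi>0$. Let $t_\xi=\max(1,8\xi^{-3})$. For $t_\xi\le t\le T$, put $k=t^{1/3}\xi\ge2$ and
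\begin{equation*}
\gamma(t)=\jb{U(t),\Psi_k}=\int\hat f\bigl(\xi+(t\xi)^{-1/2}\zeta,t\bigr)\chi(\zeta)\,d\zeta .
\end{equation*}
By \eqref{eq:average} and \eqref{eq:LU},
\begin{equation}\label{eq:gammaf}
|\gamma(t)-\hat f(\xi,t)|\lesssim\epsilon k^{-1/4}.
\end{equation}
We have $\hat f\in C^1_tL^2\cap C_tH^1$ and $\partial_t\hat f=-e^{-it\xi^3}\widehat{|u|^2u_x}$. We may thus differentiate the integral defining $\gamma$. After rescaling, the result is
\begin{equation*}
t\gamma'(t)=-\jb{|U|^2U_y,\Psi_k}-\frac1{2\sqrt k}\int F'(k+k^{-1/2}\zeta,t)\,\zeta\chi(\zeta)\,d\zeta .
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:LU}, the last term is $O(\epsilon k^{-1/4})$. We apply Lemma \ref{lem:cubic} to the first term. Since $F(k,t)=\hat f(\xi,t)$ and $M^3\epsilon^3\le\epsilon$, this gives
\begin{equation*}
t\gamma'(t)=-\frac i6|\hat f(\xi,t)|^2\gamma(t)+O(\epsilon k^{-1/4}),
\end{equation*}
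that is,
\begin{equation*}
\Bigl|\frac d{dt}\bigl(e^{iB(\xi,t)}\gamma(t)\bigr)\Bigr|\lesssim\epsilon t^{-1}(t^{1/3}\xi)^{-1/4}.
\end{equation*}
Integrating from $t$ to $s$ and using \eqref{eq:gammaf} at both ends proves \eqref{eq:D}.

Finally, $|\hat f(\xi,t_\xi)|\lesssim\epsilon$. This follows from \eqref{eq:small} if $t_\xi=1$, and from \eqref{eq:lowbound} otherwise. So \eqref{eq:D} gives $|\hat f(\xi,t)|\lesssim\epsilon$ for $t_\xi\le t\le T$, while earlier times are covered by \eqref{eq:lowbound}. This proves \eqref{eq:A} and closes the bootstrap. The proofs of Theorems \ref{thm:apriori} and \ref{thm:main} are complete.\qed

\end{document}
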